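\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{Universal covers of projective manifolds need not be formal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the formality theorem of Deligne, Griffiths, Morgan and Sullivan does not pass to universal covers. There is a smooth projective fourfold with fundamental group $\Z^4$ whose universal cover carries a non-vanishing triple Massey product. In higher dimensions the same happens for every projective fundamental group with positive virtual first Betti number, and for the group $\Z^2$ there are non-vanishing Massey products of any prescribed length. Dimension four is optimal: universal covers of compact K\"ahler manifolds of dimension at most three are formal. So are universal covers with finite dimensional cohomology when the fundamental group is virtually abelian.
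\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the topology of algebraic varieties is to determine which homotopy types are carried by compact K\"ahler manifolds. One of the main known restrictions is the theorem of Deligne, Griffiths, Morgan and Sullivan \cite{DGMS}: such a manifold is formal, so all of its Massey products vanish. For a simply connected manifold this means that the cohomology ring determines the real homotopy type.

When the fundamental group is infinite, the higher homotopy groups belong to the universal cover, which is no longer compact. The usual way around this difficulty is to stay on the compact manifold and use local coefficients. Goldman and Millson \cite{GM} and Simpson \cite{S92} proved formality theorems with coefficients in local systems. Katzarkov, Pantev and To\"en \cite{KPT} and Pridham \cite{P08} showed that the schematic, or pro-algebraic, homotopy type of a compact K\"ahler manifold is formal. These objects are built from finite dimensional representations of the fundamental group, and they are known to recover the homotopy groups of the universal cover only under additional hypotheses on the group and on its action.

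This leaves open whether the universal cover of a compact K\"ahler manifold is itself formal. We do not know of an explicit statement of the question in print, or of an answer. The answer is yes when the fundamental group is finite, when the manifold is aspherical, and for the varieties of Dimca, Papadima and Suciu \cite{DPS}, whose universal covers are wedges of spheres. Intermediate covers can fail to be formal because of their fundamental groups: the nilpotent K\"ahler groups of Campana \cite{C95} and of Carlson and Toledo \cite{CT} contain the three dimensional Heisenberg group. That obstruction disappears on the universal cover. We prove that the answer is nevertheless negative.

\medskip
\noindent\textbf{Main Theorem.} \textit{The universal cover of a smooth complex projective variety need not be formal. More precisely:}
\begin{enumerate}
\item \textit{For every $n\geq4$ there is a smooth projective variety of dimension $n$, with fundamental group $\Z^4$, whose universal cover carries an essential triple Massey product.}
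\item \textit{Let $V$ be a smooth projective variety which has a finite cover with positive first Betti number. For large $N$, there is a blow-up of $V\times\PP^N$ along a smooth subvariety whose universal cover carries an essential triple Massey product.}
\item \textit{If $V$ is an elliptic curve then, for each $k\geq3$, statement \textup{(2)} holds with a $k$-fold Massey product in place of a triple one.}
\end{enumerate}
\medskip

A Massey product is called \textit{essential} if it is defined and does not contain zero. The blow-ups in (2) and (3) have the same fundamental group as $V$. In (3) this group is $\Z^2$, and the universal cover of $V\times\PP^N$ is homotopy equivalent to $\PP^N$. So formality of the universal cover can be destroyed by a single blow-up.

The proof has three ingredients.

1) Given a line bundle $L$ on a variety $B$, trivialized along a divisor $Z$, we construct a family of surfaces over $B$ which carries classes $a,b,c$ such that $ab$ and $bc$ are divisible by $c_1(L)$. On a cover of $B$ where $c_1(L)$ vanishes, the product $\langle a,b,c\rangle$ is defined. It measures the difference between the two resulting trivializations of $c_1(L)$ over $Z$. This is the main construction of the paper.

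2) A $\Z^2$-cover of a product of two curves, of the kind studied in \cite{DPS}, carries essential Massey products of all lengths. We detect them by Dwyer's correspondence with unipotent representations \cite{D75}.

3) Massey products on a cover of the center of a blow-up give rise to Massey products on the universal cover of the blow-up. This adapts the method used by Babenko and Taimanov \cite{BT}, and by Rudyak and Tralle \cite{RT}, to construct non-formal symplectic manifolds.

\medskip
We complement the examples with a positive result.

\medskip
\noindent\textbf{Theorem.} \textit{The universal cover $\wt X$ of a compact K\"ahler manifold $X$ is formal if $\dim_\C X\leq3$. It is also formal if $\pi_1(X)$ is virtually abelian and $H^*(\wt X;\R)$ is finite dimensional.}
\medskip

Thus non-formal universal covers exist exactly in dimensions $n\geq4$, and for abelian fundamental groups they must have an infinite Betti number. We do not know whether statement (2) holds for every $V$ with infinite fundamental group.

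The paper is arranged as follows. Section 2 recalls Massey products, and section 3 treats blow-ups. Sections 4 and 5 contain the two constructions. In section 6 we deduce the main theorem, and in section 7 we prove the positive result.

\section{Algebraic preliminaries}

Cohomology has real coefficients unless stated otherwise, and $A(M)$ denotes the de Rham algebra of a manifold $M$. Varieties are complex and connected. Covering spaces are allowed to be disconnected. We usually omit pullback maps from the notation.

\subsection{Formality and Massey products}

A manifold $M$ is \textit{formal} if $A(M)$ is joined to $(H^*(M),0)$ by a zig-zag of quasi-isomorphisms of commutative differential graded (cdg) algebras. For a homogeneous element $m$ of a cdg algebra, put $\overline m=(-1)^{|m|+1}m$.

\begin{definition}
Let $x_1,\dots,x_k$, with $k\geq3$, be cohomology classes of positive degree of a cdg algebra. A \textit{defining system} is a family of elements $m_{ij}$, for $1\leq i\leq j\leq k$ and $(i,j)\neq(1,k)$, such that $m_{ii}$ represents $x_i$ and
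\begin{equation}\label{defsys}
dm_{ij}=\sum_{l=i}^{j-1}\overline{m}_{il}\,m_{l+1,j}.
\end{equation}
Its \textit{value} is the class of $\sum_{l=1}^{k-1}\overline m_{1l}\,m_{l+1,k}$. The \textit{Massey product} $\langle x_1,\dots,x_k\rangle$ is the set of all values. It is \textit{essential} if it is non-empty and does not contain $0$.
\end{definition}

We use two standard facts \cite{K66}, \cite{M69}. First, a morphism $f$ of cdg algebras sends $\langle x_1,\dots,x_k\rangle$ into $\langle fx_1,\dots,fx_k\rangle$, and onto it if $f$ is a quasi-isomorphism. Second, a non-empty triple product $\langle x_1,x_2,x_3\rangle$ is a coset of the homogeneous part of $x_1H^*+H^*x_3$ of the same degree.

If the differential is zero, every non-empty Massey product contains $0$, since we may take $m_{ij}=0$ for $i<j$. Hence a manifold which carries an essential Massey product is not formal.

\subsection{Products of classes of degree one}

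Let $M$ be connected and let $x_1,\dots,x_k\in H^1(M)$. Write $\varepsilon_{ij}$, for $0\leq i,j\leq k$, for the matrix units. For $g\in\pi_1(M)$ put
\[
\mathsf x(g)=\sum_{i=1}^k x_i(g)\,\varepsilon_{i-1,i}.
\]
The next lemma is a form of Dwyer's criterion \cite{D75}.

\begin{lemma}\label{dwyer}
Suppose that $g_1,\dots,g_k\in\pi_1(M)$ satisfy $[\dots[g_1,g_2],\dots,g_k]=1$, while the Lie bracket $[\dots[\mathsf x(g_1),\mathsf x(g_2)],\dots,\mathsf x(g_k)]$ is non-zero. Then $0\notin\langle x_1,\dots,x_k\rangle$.
\end{lemma}

\begin{proof}
If a defining system has value $0$, we can choose $m_{1k}$ so that \eqref{defsys} holds for all $i\leq j$. The matrix of $1$-forms $\mu=\sum m_{ij}\varepsilon_{i-1,j}$ then satisfies $d\mu=\mu\wedge\mu$. So the equation $F^{-1}dF=-\mu$ has a unitriangular solution $F$ on the universal cover. Its monodromy is a homomorphism $\varphi$ from $\pi_1(M)$ to the upper unitriangular group, and the first superdiagonal of $\varphi(g)$ is $-\mathsf x(g)$. This group is nilpotent of class $k$, and therefore
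\[
\varphi\big([\dots[g_1,g_2],\dots,g_k]\big)=1+(-1)^k[\dots[\mathsf x(g_1),\mathsf x(g_2)],\dots,\mathsf x(g_k)].
\]
This contradicts the hypotheses.
\end{proof}

\section{Blow-ups and covering spaces}

Let $M$ be a complex manifold, not necessarily compact, and let $Y\subset M$ be a closed complex submanifold of codimension $r\geq2$ with normal bundle $\mathcal N$. Let $\beta\colon X\to M$ be the blow-up along $Y$. We denote by $j\colon E\to X$ the inclusion of the exceptional divisor, by $\rho\colon E=\PP(\mathcal N)\to Y$ its projection, and by $e\in H^2(X)$ its class. The map $\beta$ induces an isomorphism of fundamental groups, and blowing up commutes with passing to a cover of $M$.

\begin{lemma}\label{blowup}
Suppose that $r=2$. Then
\[
H^3(X)=\beta^*H^3(M)+j_*\rho^*H^1(Y)
\qquad\text{and}\qquad
e^2=j_*\rho^*c_1(\mathcal N)-\beta^*[Y].
\]
\end{lemma}

\begin{proof}
Let $y\in H^3(X)$. By the Leray--Hirsch theorem, $j^*y=\rho^*y_3+e\,\rho^*y_1$ with $y_i\in H^i(Y)$. The class $y-j_*\rho^*y_1$ restricts to $\rho^*y_3$ on $E$. It therefore comes from $M$, by exactness of the Mayer--Vietoris sequence
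\[
H^3(M)\to H^3(X)\oplus H^3(Y)\to H^3(E).
\]
The second identity is the excess intersection formula $\beta^*[Y]=j_*c_1(\rho^*\mathcal N/\mathcal O_E(-1))$, in which $c_1(\mathcal O_E(-1))=j^*e$. We will only use it for projective $M$, where it is a case of \cite[Proposition 6.7]{F}.
\end{proof}

We now move Massey products to a universal cover by multiplying with a Thom class, as in \cite{BT} and \cite{RT}.

\begin{proposition}\label{transfer}
Let $Y\to V$ be a morphism of smooth projective varieties, and let $\wt Y\to Y$ be the pullback of the universal cover of $V$. Suppose that $\wt Y$ carries an essential Massey product $\langle x_1,\dots,x_k\rangle$, where either $k=3$ or all $x_i$ have degree one. Then, for large $N$, there is an embedding $Y\subset V\times\PP^N$ such that the universal cover of the blow-up $X$ along $Y$ carries an essential $k$-fold Massey product.
\end{proposition}

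\begin{proof}
Let $n$ be the degree of the given product plus $2k$. Combine $Y\to V$ with an embedding $Y\subset\PP^N$, taking $N$ so large that the codimension $r$ of $Y$ in $V\times\PP^N$ satisfies $2r>n+2$. The universal cover $\wt X$ is the blow-up of $\wt V\times\PP^N$ along $\wt Y$. Denote its exceptional divisor by $\wt E$.

Choose a tubular neighborhood of $E$ and a closed Thom $2$-form $\tau$ compactly supported in it, and lift both to $\wt X$. Forms on $\wt Y$ pull back to the lifted neighborhood. If $(m_{ij})$ is a defining system on $\wt Y$, then the forms $\tau^{j-i+1}m_{ij}$, extended by zero, are a defining system on $\wt X$ for the classes $y_i=[\tau m_{ii}]$. So $\langle y_1,\dots,y_k\rangle$ is non-empty. It has degree $n$.

Suppose that it contains $0$. Then so does its restriction to $\wt E$. By the Leray--Hirsch theorem there is a quasi-isomorphism
\[
A(\wt Y)[\xi]\otimes\Lambda(w)\to A(\wt E),\qquad \xi\mapsto\tau|_{\wt E},
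\]
where $|\xi|=2$, $d\xi=0$, $|w|=2r-1$, and $dw$ is a monic polynomial of degree $r$ in $\xi$. The generator $w$ does not appear in degrees $\leq n+1$. Hence
\[
0\in\langle\xi x_1,\dots,\xi x_k\rangle\quad\text{in } A(\wt Y)[\xi].
\]

Assume first that $k=3$, and take $v\in\langle x_1,x_2,x_3\rangle$. Then $\xi^3v$ lies in
\[
\xi x_1H^*(\wt Y)[\xi]+H^*(\wt Y)[\xi]\,\xi x_3.
\]
Comparing coefficients of $\xi^3$ gives $v\in x_1H^*(\wt Y)+H^*(\wt Y)x_3$, a contradiction.

Assume next that all $x_i$ have degree one. There are elements $m'_{ij}\in A(\wt Y)[\xi]$ satisfying \eqref{defsys} for all $1\leq i\leq j\leq k$, with $m'_{ii}$ representing $\xi x_i$. The element $m'_{ij}$ has degree $2(j-i+1)+1$, so it involves no power of $\xi$ above $\xi^{j-i+1}$. Let $m''_{ij}\in A^1(\wt Y)$ be its coefficient of $\xi^{j-i+1}$. Comparing these top coefficients shows that the $m''_{ij}$ satisfy \eqref{defsys} for all $i\leq j$, and $m''_{ii}$ represents $x_i$. Thus $0\in\langle x_1,\dots,x_k\rangle$, again a contradiction.
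\end{proof}

\section{The family of surfaces attached to a line bundle}

Throughout this section $B$ is a smooth projective variety, $Z\subset B$ is a smooth connected divisor, and $L$ is a line bundle on $B$ with a chosen isomorphism $L|_Z\cong\mathcal O_Z$. We write $\ell=c_1(L)$ and $\zeta=[Z]$.

\subsection{The construction}

Let $P\to B$ be the $\PP^1$-bundle obtained by adding a section at infinity to the total space of $L$, and put $M_0=\PP^1\times P$. The bundle $M_0\to B$ has two disjoint sections $\Sigma_0$ and $\Sigma_\infty$, given in each fiber by the points $(0,0)$ and $(\infty,\infty)$. Their normal bundles are $\mathcal O\oplus L$ and $\mathcal O\oplus L^{-1}$.

The trivialization identifies $M_0|_Z$ with $Z\times\PP^1\times\PP^1$. Let $\Gamma\subset\PP^1\times\PP^1$ be the diagonal. Then $S=Z\times\Gamma$ has codimension two in $M_0$. Let $M_1$ be the blow-up of $M_0$ along $S$, with exceptional divisor $D$.

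Near a point of $\Sigma_0\cap S$, choose a local equation $z$ of $Z$ and a frame of $L$ which extends the trivialization. In the resulting fiber coordinates $(x,y)$ we have
\[
S=\{z=x-y=0\},\qquad\Sigma_0=\{x=y=0\}.
\]
In the chart of $M_1$ given by
\begin{equation}\label{chart}
y=x-zw,
\end{equation}
we have $D=\{z=0\}$, and the proper transform of $\Sigma_0$ is $\Sigma'_0=\{x=w=0\}$. The coordinates $1/x$ and $1/y$ give the same description of the proper transform $\Sigma'_\infty$ of $\Sigma_\infty$. Thus $\Sigma'_0$ and $\Sigma'_\infty$ are disjoint sections of $M_1\to B$, transverse to $D$.

\begin{definition}
We denote by $X=X(B,L,Z)$ the blow-up of $M_1$ along $\Sigma'_0\sqcup\Sigma'_\infty$, and by $e_0,e_\infty\in H^2(X)$ the classes of the two exceptional divisors.
\end{definition}

The variety $X$ is smooth and projective, has dimension $\dim B+2$, and has the same fundamental group as $B$. Let $D'\subset X$ be the inverse image of $D$. By transversality, $D'$ is the blow-up of $D$ along two disjoint sections of $D\to Z$. So $D'\to Z$ is a smooth fiber bundle. Each fiber $R$ is a $\PP^1$-bundle over $\Gamma$ blown up in two points, and $e_0$ and $e_\infty$ restrict to the classes of its two exceptional curves.

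\subsection{Two relations in cohomology}

Let $f\in H^2(M_0)$ be the pullback of the class of a point of the factor $\PP^1$. Let $s_0$ and $s_\infty$ be the pullbacks of the classes of the zero section and the section at infinity of $P$, so that $s_0-s_\infty=\ell$. Define classes in $H^2(X)$ by
\[
a=e_0+e_\infty+\zeta,\qquad b=e_0-e_\infty,\qquad c=s_0+s_\infty-2f,
\]
\[
p=e_0+e_\infty-f,\qquad q=e_0+e_\infty.
\]
Let $\delta\in H^2(X)$ be the pullback of the class of $D$.

\begin{lemma}\label{relations}
In $H^4(X)$ we have $ab=\ell p$ and $bc=\ell q$. On a fiber $R$ of $D'\to Z$ we have
\[
c|_R=0,\qquad\int_Ra\delta=0,\qquad\int_R(pc-aq)=2.
\]
\end{lemma}

\begin{proof}
By \eqref{chart}, the map from the normal bundle of $\Sigma'_0$ to that of $\Sigma_0$ has a determinant which vanishes to first order along $Z$, and nowhere else. So the normal bundle of $\Sigma'_0$ has first Chern class $\ell-\zeta$. Likewise that of $\Sigma'_\infty$ has first Chern class $-\ell-\zeta$. Lemma \ref{blowup} gives
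\[
e_0^2=(\ell-\zeta)e_0-[\Sigma'_0],\qquad
e_\infty^2=(-\ell-\zeta)e_\infty-[\Sigma'_\infty].
\]

In the chart \eqref{chart}, the inverse image of $\Sigma_0$ in $M_1$ has equations $x=zw=0$. It has codimension two and two components, each of multiplicity one. They are $\Sigma'_0$ and the fiber of $D\to\Gamma$ over $(0,0)$. The same holds at infinity, and any two fibers of $D\to\Gamma$ are homologous. Hence
\[
[\Sigma'_0]-[\Sigma'_\infty]=[\Sigma_0]-[\Sigma_\infty]=fs_0-fs_\infty=\ell f.
\]
It follows that
\[
ab=e_0^2-e_\infty^2+\zeta b=\ell(e_0+e_\infty)-\ell f=\ell p.
\]
The class $c$ restricts to $\ell$ on $\Sigma_0$ and to $-\ell$ on $\Sigma_\infty$. Thus $ce_0=\ell e_0$ and $ce_\infty=-\ell e_\infty$, which gives $bc=\ell q$.

The surface $R$ maps to a point of $B$, so $\zeta|_R=0$. Its image in $M_0$ is a copy of $\Gamma$, on which $s_0=s_\infty=f$, so $c|_R=0$. The two exceptional curves of $R$ are contracted in $M_1$, so $\delta$ has degree zero on them. Therefore $\int_Ra\delta=0$. Finally,
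\[
\int_R(pc-aq)=-\int_R(e_0+e_\infty)^2=2.\qedhere
\]
\end{proof}

\subsection{The triple product}

Let $\nu\colon\wt B\to B$ be a covering. In this subsection a tilde denotes pullback along $\nu$.

\begin{proposition}\label{triple}
Suppose that
\begin{enumerate}
\item[(i)] $\nu^*\ell=0$, and
\item[(ii)] there are an integral $2$-chain $\kappa$ in $\wt B$ with boundary in $\wt Z$ and an integral $2$-chain $\kappa'$ in $Z$, such that $\nu_*\kappa-\kappa'$ is a cycle on which $\ell$ does not vanish.
\end{enumerate}
Then the Massey product $\langle a,b,c\rangle\subset H^5(\wt X)$ is essential.
\end{proposition}

\begin{proof}
The product is defined by (i) and Lemma \ref{relations}. We construct a $5$-cycle on which one of its values is non-zero and on which its indeterminacy vanishes.

Since $\ell|_Z=0$, we can represent $\ell$ by a closed form $\omega$ whose pullback to $Z$ is zero. Write $\nu^*\omega=d\lambda$. The form $\lambda$ is closed on $\wt Z$. Represent the class of $\partial\kappa$ in $H_1(\wt Z;\Z)$ by a smooth map from a closed oriented $1$-manifold $\gamma$ to $\wt Z$. Then $\gamma$ is null-homologous in $\wt B$, its image is null-homologous in $Z$, and
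\[
\int_\gamma\lambda=\int_\kappa\nu^*\omega=\ell(\nu_*\kappa-\kappa')\neq0.
\]
Let $W\to\gamma$ be the pullback of the bundle $D'\to Z$. It is a closed oriented $5$-manifold with a map to $\wt X$. For a $1$-form $\psi$ on $\wt Z$ and a closed $4$-form $v$ on $X$, integration along the fibers gives
\begin{equation}\label{fubini}
\int_W\psi\,v=\int_\gamma\psi\cdot\int_Rv.
\end{equation}

\textit{The value.} Represent $a,b,c,p,q$ by closed forms on $X$, denoted by the same letters. By Lemma \ref{relations} there are $3$-forms $\eta,\eta'$ on $X$ with
\[
ab=\omega p+d\eta,\qquad bc=\omega q+d\eta'.
\]
On $\wt X$ we get $ab=d(\lambda p+\eta)$ and $bc=d(\lambda q+\eta')$. Up to sign, one value of $\langle a,b,c\rangle$ is therefore represented by
\[
\Theta=\lambda(pc-aq)+(\eta c-a\eta').
\]
The form $\eta c-a\eta'$ is defined on $X$. Its differential is $-\omega(pc-aq)$, which pulls back to zero on $D'$. Its integral along the fibers of $D'\to Z$ is thus a closed $1$-form on $Z$. As the image of $\gamma$ bounds in $Z$, the integral of $\eta c-a\eta'$ over $W$ is zero. By \eqref{fubini} and Lemma \ref{relations},
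\[
\int_W\Theta=2\int_\gamma\lambda\neq0.
\]

\textit{The indeterminacy.} We show that $\int_Way=\int_Wcy=0$ for all $y\in H^3(\wt X)$. The manifold $\wt X$ is obtained from $\wt M_0$ by two blow-ups in codimension two, and $H^*(\wt M_0)$ is free over $H^*(\wt B)$ on $1,f,s_0,fs_0$. By Lemma \ref{blowup}, $H^3(\wt X)$ is spanned by classes of the following three kinds.

(a) Classes pulled back from $H^3(\wt B)$. These vanish on $W$, because $W\to\wt B$ factors through $\gamma$.

(b) Products of a class $\psi\in H^1(\wt B)$ with one of $f,s_0,e_0,e_\infty$. Here both integrals vanish by \eqref{fubini}, because $\gamma$ bounds in $\wt B$.

(c) Pullbacks from $\wt M_1$ of classes $j_*\psi$, where $j\colon\wt D\to\wt M_1$ is the inclusion and $\psi\in H^1(\wt S)=H^1(\wt Z)$. Such a class restricts to $\psi\delta$ on $\wt D'$. By \eqref{fubini}, the two integrals are multiples of $\int_Ra\delta$ and $\int_Rc\delta$. Both are zero by Lemma \ref{relations}.

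Hence no element of $\langle a,b,c\rangle$ vanishes on $W$.
\end{proof}

\section{An abelian cover of a product of curves}

Let $T$ be an elliptic curve and let $h\colon C\to T$ be a double cover with four branch points. Put $Y=C\times C$, and map it to $T$ by $(x,y)\mapsto h(x)-h(y)$. Let $\wt Y$ be the pullback of the universal cover of $T$. Since $h$ is ramified of degree two, it is surjective on fundamental groups. So $\wt Y$ is connected and
\[
\pi_1(\wt Y)=\{(g,g')\in\pi_1(C)\times\pi_1(C):h_*g=h_*g'\}.
\]

\begin{proposition}\label{long}
For every $k\geq3$, the manifold $\wt Y$ carries an essential $k$-fold Massey product of classes of degree one.
\end{proposition}

\begin{proof}
Choose a closed disc $\Delta\subset T$ containing the branch points in its interior. Its preimage $h^{-1}\Delta$ is a surface of genus one with two boundary circles. So there are a closed $1$-form $\alpha$ on $C$, supported in the interior of $h^{-1}\Delta$, and a loop $t$ in $h^{-1}\Delta$ with $\alpha(t)=1$. Note that $h_*t=0$.

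Let $\theta$ be a closed, non-exact $1$-form on $T$ which vanishes on $\Delta$, and put $\vartheta=h^*\theta$. Some loop in $T\setminus\Delta$ pairs non-trivially with $\theta$, and its square lifts to a loop $s$ in $C$. After rescaling $\theta$ we have
\[
\alpha\wedge\vartheta=0,\qquad\alpha(s)=\vartheta(t)=0,\qquad\alpha(t)=\vartheta(s)=1.
\]

Use subscripts $1$ and $2$ for the pullbacks of these forms from the two factors of $Y$. The class of $\vartheta_1-\vartheta_2$ comes from $T$, so $\vartheta_1-\vartheta_2=du$ for a function $u$ on $\wt Y$. Set
\[
x_1=[\alpha_1],\qquad x_2=\dots=x_{k-1}=[\vartheta_2],\qquad x_k=[\alpha_2].
\]
Define
\[
m_{1j}=\frac{u^{j-1}}{(j-1)!}\,\alpha_1\quad(1\leq j\leq k-1),\qquad
m_{ii}=\vartheta_2\quad(2\leq i\leq k-1),\qquad m_{kk}=\alpha_2,
\]
and let all other $m_{ij}$ be zero. We have $du\wedge\alpha_1=\alpha_1\wedge\vartheta_2$ and $\vartheta_2\wedge\vartheta_2=\vartheta_2\wedge\alpha_2=0$. So this is a defining system.

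Join $s$ and $t$ to the base point, and consider the following elements of $\pi_1(\wt Y)$:
\[
g_1=(t,1),\qquad g_2=\dots=g_{k-1}=(s,s),\qquad g_k=(1,t).
\]
The iterated commutator of $g_1,\dots,g_{k-1}$ has trivial second coordinate, so it commutes with $g_k$. On the other hand,
\[
\mathsf x(g_1)=\varepsilon_{01},\qquad
\mathsf x(g_2)=\sum_{i=2}^{k-1}\varepsilon_{i-1,i},\qquad
\mathsf x(g_k)=\varepsilon_{k-1,k}.
\]
Since $[\varepsilon_{0j},\mathsf x(g_2)]=\varepsilon_{0,j+1}$ for $1\leq j\leq k-2$, the iterated Lie bracket of $\mathsf x(g_1),\dots,\mathsf x(g_k)$ is $\varepsilon_{0k}\neq0$. Lemma \ref{dwyer} shows that $\langle x_1,\dots,x_k\rangle$ is essential.
\end{proof}

\section{Main theorem}

We prove the three statements in turn.

\begin{theorem}
For every $n\geq4$ there is a smooth projective variety of dimension $n$, with fundamental group $\Z^4$, whose universal cover carries an essential triple Massey product.
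\end{theorem}

\begin{proof}
Let $T$ be an elliptic curve, and let $\phi_1,\phi_2\colon T\to\PP^1$ be maps of degree two with disjoint branch loci. Put
\[
B=T\times T,\qquad Z=\{(x,y):\phi_1(x)=\phi_2(y)\},\qquad
L=\phi_1^*\mathcal O(1)\boxtimes\phi_2^*\mathcal O(-1).
\]
The curve $Z$ is smooth because the branch loci are disjoint, and $L|_Z$ is trivial by construction. Moreover $Z$ is ample. By the Lefschetz theorem it is connected and $\pi_1(Z)\to\pi_1(B)$ is surjective.

Take $\wt B=\C^2$. Condition (i) of Proposition \ref{triple} is clear. For (ii), choose $g,g'\in\pi_1(Z)$ mapping to a basis of $\pi_1(T\times\{0\})$. Their commutator bounds a punctured torus $\kappa'$ in $Z$. It also lifts to a loop in $\wt Z$, which bounds a disc $\kappa$ in $\C^2$. The cycle $\nu_*\kappa-\kappa'$ is a torus in the aspherical space $B$, and its fundamental group maps isomorphically to $\pi_1(T\times\{0\})$. It is therefore homologous to $\pm[T\times\{0\}]$, and $\ell$ takes the value $\pm2$ on it.

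Thus the fourfold $X=X(B,L,Z)$ has fundamental group $\Z^4$, and its universal cover $\wt X$ carries an essential triple product. For $n>4$ take $X\times\PP^{n-4}$, whose universal cover retracts onto $\wt X$.
\end{proof}

\begin{theorem}\label{general}
Let $V$ be a smooth projective variety which has a finite cover $V'$ with $b_1(V')>0$. For large $N$, there is a blow-up of $V\times\PP^N$ along a smooth subvariety whose universal cover carries an essential triple Massey product.
\end{theorem}

\begin{proof}
By the Lefschetz theorem there is a smooth projective curve $C\subset V'$ for which $\pi_1(C)\to\pi_1(V')$ is surjective. Fix $c_0\in C$, and let $V'\to J$ be the Albanese map sending $c_0$ to $0$. Let $J^\vee$ be the dual abelian variety and $\mathcal P$ the Poincar\'e bundle on $J\times J^\vee$. Recall that $\mathcal P$ is trivial on $\{0\}\times J^\vee$, and that $c_1(\mathcal P)$ defines a perfect pairing between $H_1(J)$ and $H_1(J^\vee)$. Put
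\[
B=C\times J^\vee,\qquad Z=\{c_0\}\times J^\vee,
\]
and let $L$ be the pullback of $\mathcal P$ to $B$. Then $L|_Z$ is trivial.

Let $\wt C$ be the pullback to $C$ of the universal cover of $V$, and let $\wt B=\wt C\times J^\vee$. Loops in $\wt C$ become null-homotopic in $V$, hence in $V'$, hence in $J$. Since $J$ is aspherical, $\wt C\to J$ is null-homotopic. So $L$ is topologically trivial on $\wt B$, which is condition (i).

For (ii), choose a loop $g$ in $C$ based at $c_0$ and a loop $g'$ in $J^\vee$ such that $\ell(g\times g')\neq0$. Lift $g$ to a path $\wt g$ in $\wt C$. The cylinder $\kappa=\wt g\times g'$ has its boundary in $\wt Z$ and projects to the cycle $g\times g'$. So (ii) holds with $\kappa'=0$.

Let $Y=X(B,L,Z)$, mapped to $V$ through $B$, $C$ and $V'$. By Proposition \ref{triple}, the pullback to $Y$ of the universal cover of $V$ carries an essential triple product. Proposition \ref{transfer} completes the proof.
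\end{proof}

\begin{theorem}
Let $T$ be an elliptic curve and let $k\geq3$. For large $N$, there is a blow-up of $T\times\PP^N$ along a smooth surface whose universal cover carries an essential $k$-fold Massey product.
\end{theorem}

\begin{proof}
Apply Proposition \ref{transfer} to the morphism $C\times C\to T$ of section 5, using Proposition \ref{long}.
\end{proof}

\begin{remark}
The triple products above are products of rational classes. They are therefore defined over $\mathbb Q$, and a fortiori essential over $\mathbb Q$. So the universal covers in statements (1) and (2) are not rationally formal either.
\end{remark}

\section{Formality in low dimensions and for universal covers of finite type}

We finish with the positive result stated in the introduction. Its first half combines a theorem on the ends of K\"ahler groups with a standard argument in low degrees.

\begin{theorem}
The universal cover $\wt X$ of a compact K\"ahler manifold $X$ of complex dimension at most three is formal.
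\end{theorem}

\begin{proof}
If $\pi_1(X)$ is finite, this follows from \cite{DGMS}. Otherwise $\wt X$ is not compact, so its top cohomology vanishes. An infinite K\"ahler group has exactly one end \cite{G89}, \cite{ABR}. Since $H^1(\wt X)=0$, this gives $H^1_c(\wt X)=0$. In complex dimension three, Poincar\'e duality then gives $H^5(\wt X)=0$. In all cases $H^i(\wt X)=0$ for $i\geq5$.

Let $\mathcal M$ be the minimal Sullivan model of $A(\wt X)$. We have $\mathcal M^0=\R$ and $\mathcal M^1=0$, and every element of $\mathcal M^2$ is closed. Choose a linear map $\varphi\colon\mathcal M\to H^*(\wt X)$ of degree zero which sends each cocycle to its class. It vanishes on coboundaries and in degrees $\geq5$. A product of two elements of positive degree has degree at most four only if both lie in $\mathcal M^2$, in which case both are closed. Hence $\varphi$ is multiplicative, and it is a quasi-isomorphism of cdg algebras.
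\end{proof}

The second half is close in spirit to the comparison theorems of \cite{P08}, and we include a direct proof. We use the following theorem of Wang \cite{W16}, due to Simpson in the projective case. For a compact K\"ahler manifold $X$ and an integer $i$, the set of characters $\chi\colon\pi_1(X)\to\C^\times$ with $H^i(X;\C_\chi)\neq0$ is a finite union of translates of subtori by torsion characters.

\begin{theorem}
Let $X$ be a compact K\"ahler manifold with virtually abelian fundamental group. If $H^*(\wt X)$ is finite dimensional, then $\wt X$ is formal.
\end{theorem}

\begin{proof}
We may replace $X$ by a finite cover, so assume that $\pi=\pi_1(X)$ is $\Z^m$. Consider the spectral sequence
\[
H^i(\pi;H^j(\wt X;\C)\otimes\C_\chi)\Rightarrow H^{i+j}(X;\C_\chi).
\]
If $\chi^{-1}$ is not an eigencharacter of $\pi$ on $H^*(\wt X;\C)$, all its terms vanish. If it is one, let $j$ be the least degree in which it occurs. Then the term in position $(0,j)$ is non-zero and survives. So only finitely many characters have non-zero cohomology, and by Wang's theorem the eigencharacters have finite order. After passing to another finite cover, $\pi$ acts unipotently on $H^*(\wt X)$.

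Let $\theta_1,\dots,\theta_m$ be a basis of the harmonic $1$-forms on $X$. Give $A(X)[u_1,\dots,u_m]$ the differential $du_i=\theta_i$, where $|u_i|=0$. Choosing primitives of the $\theta_i$ on $\wt X$ defines a map of cdg algebras
\begin{equation}\label{model}
A(X)[u_1,\dots,u_m]\to A(\wt X).
\end{equation}
In cohomology this is the map $H^*(X;\mathrm{Pol})\to H^*(X;\mathrm{Fun})$ induced by the inclusion of the $\pi$-module of polynomial functions on $\pi$ into that of all functions. For both modules, $H^*(\pi;-)$ is $\R$ in degree zero. This follows from the Poincar\'e lemma for polynomial forms and from Shapiro's lemma, respectively. Each $H^j(\wt X)$ is a finite extension of trivial modules, so
\[
H^i(\pi;H^j(\wt X)\otimes\mathrm{Pol})\to H^i(\pi;H^j(\wt X)\otimes\mathrm{Fun})
\]
is an isomorphism. Comparing spectral sequences shows that \eqref{model} is a quasi-isomorphism.

Put $H=H^*(X)$. By \cite{DGMS} there are quasi-isomorphisms $A(X)\leftarrow\ker d^c\to H$, and the $\theta_i$ lie in $\ker d^c$. These maps remain quasi-isomorphisms after adjoining the $u_i$, as one sees by filtering by polynomial degree. Thus $H[u_1,\dots,u_m]$ is a model of $\wt X$.

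Let $\Lambda$ be the exterior algebra on $\theta_1,\dots,\theta_m$. The complex $\Lambda[u_1,\dots,u_m]$ is a free resolution of $\R$, so
\[
H^*(\wt X)\cong\mathrm{Tor}_*^\Lambda(H,\R).
\]
This space is finite dimensional, so the minimal free resolution of $H$ is finite. If that resolution had positive length, its last differential would be injective. But a differential of a minimal resolution kills the socle of its source, which is non-zero. Hence $H$ is free over $\Lambda$. The map
\[
H[u_1,\dots,u_m]\to H/(\theta_1,\dots,\theta_m),\qquad u_i\mapsto0,
\]
is then a quasi-isomorphism onto a cdg algebra with zero differential.
\end{proof}

\end{document}
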